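\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\soc{soc}
\newcommand\Pol{\mathrm{Pol}}
\newcommand\pol{\mathrm{pol}}
\newcommand\str{\mathrm{str}}
\newcommand\IC{\mathrm{IC}}

\begin{document}
\title{The canonical basis and pairs of flags in types $A_5$ and $D_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
To show that the quantum Frobenius morphism does not respect the
canonical basis, Baumann expanded four families of monomials on this
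basis, computed coefficients of the same monomials on the semicanonical
basis, and compared the crystal elements involved for two orders. We
give a short proof of his theorem, which treats the four families at
once. Its main step is an identity that writes a difference of
dimensions as a sum of six nonnegative terms.
\end{abstract}

{\small Mathematics Subject Classification: 17B37 (Primary);
16G20 (Secondary).\\
Keywords: canonical basis, semicanonical basis, semismall map,
preprojective algebra.}

\section{Introduction}
Let $\mathfrak n_+$ be the positive part of a simple Lie algebra of
simply laced type. Lusztig endowed $U(\mathfrak n_+)$ with a canonical
basis \cite{Lusztig90,Lusztig91} and with a semicanonical basis
\cite{Lusztig00}, both indexed by Kashiwara's crystal $B(-\infty)$.
Several natural expectations about these bases break down in types $A_5$
and $D_4$. Kashiwara and Saito found a reducible singular support
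\cite{KashiwaraSaito97}, Leclerc found dual canonical vectors whose
squares are not dual canonical \cite{Leclerc03}, and Geiss, Leclerc and
Schr\"oer showed that the two bases differ \cite{GLS05}.

Baumann added the quantum Frobenius morphism to this list. His
counterexamples come from Theorem~5.2 in \cite{Baumann12}, which
describes four families of monomials $\eta_p$ in terms of crystal
elements $b_{r,s}$. The hardest assertion of that theorem is the
expansion of $\eta_p$ on the canonical basis. Baumann obtains it by
proving that Lusztig's map $\pi$ attached to $\eta_p$ is semismall. To
bound the fibers of $\pi$, he classifies fourteen types of extensions of
quiver representations, and then estimates a quadratic polynomial in
thirty-three variables. The calculation depends on the family and is
written out for the first one.

We will not look at the fibers of $\pi$. Instead, we cut the fiber product
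of $\pi$ with itself according to the relative position of two flags.
The dimensions of the pieces are given by one short formula, valid for
the four families, and the Perron-Frobenius theorem shows that exactly
$p+1$ pieces have maximal dimension. On each of these, the two flags
split a general representation into three summands, and this names the
corresponding basis vector.

The use of relative positions is Lusztig's method for finding tight
monomials \cite{Lusztig93}, developed further by Reineke
\cite{Reineke01}. The linear relations \eqref{eq:Rel} common to the four
families were singled out by R\"ohrich \cite{Roehrich26}, who extended
the Frobenius counterexamples to other types by computing scalar products
of such monomials. Our Proposition~\ref{pr:Dim} is the geometric
counterpart of a computation of this kind; the identification of the
summands requires in addition Proposition~\ref{pr:Equal}. For the two
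other assertions of the theorem we keep Baumann's outline, including the
shape of the general modules, which he takes from \cite{GLS05}, and the
reduction to a tame quiver. We construct these modules directly, so
neither explicit matrices nor the classification of modules over a tame
preprojective algebra are needed. No result of \cite{Baumann12} is used.

Section~\ref{se:Stat} states the theorem and the general facts on which
we rely. Section~\ref{se:Mod} describes the modules attached to the
elements $b_{r,s}$ and deduces the assertions about the orders and the
semicanonical basis. Section~\ref{se:Flags} deals with the canonical
basis.

\section{Two bases and four families of monomials}
\label{se:Stat}
We fix a Dynkin diagram of type $A_5$, numbered sequentially, or of type
$D_4$, with central node~$2$. We denote its vertex set by $I$ and its
adjacency matrix by $C$, and we write $i\sim j$ for adjacent vertices.
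The simple roots $\alpha_i$ form the standard basis of $\mathbb R^I$. The
notations $u\cdot u'$ and $|u|$ refer to the scalar product for which this
basis is orthonormal.

\subsection{Bases and orders}
Our notation follows \cite{Baumann12}. The algebra
$\mathbf f=U(\mathfrak n_+)$ has generators $\theta_i$, with divided
powers $\theta_i^{(n)}$. The crystal $B(-\infty)$ is generated from an
element $1$ by the operators $\tilde e_i$. The integer $\varphi_i(b)$ is
the largest $n$ such that $\tilde f_i^nb\neq0$, and $\sigma$ is
Kashiwara's involution. We write $G(b)$ and $S(b)$ for the elements of
the canonical and semicanonical bases, $S(b)^*$ for those of the dual of
the latter, and $\Pol(b)$ for the MV polytope of $b$.

Let $b'$ and $b''$ have the same weight. One writes $b'\leq_\pol b''$ if
$\Pol(b')\subseteq\Pol(b'')$. A move on a pair consists in applying to both
members either $\sigma$, or $\tilde e_i$ when they have the same
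$\varphi_i$, or $\tilde f_i$ when they have the same nonzero $\varphi_i$.
One writes $b'\leq_\str b''$ if every pair $(c',c'')$ reached from
$(b',b'')$ by a finite, possibly empty, sequence of moves satisfies
$\varphi_i(c')\leq\varphi_i(c'')$ for all $i$. Elements of different
weights are incomparable.

\subsection{Statement of the results}
Each family is given by two weights $\lambda$ and $\mu$. (The last column
of the table will be explained in Section~\ref{ss:Euclid}.)
\begin{center}
\begin{tabular}{lllll}
\toprule
Case&Type&$\lambda$&$\mu$&$\Gamma$\\
\midrule
I&$A_5$&$\alpha_2+\alpha_4$&$\alpha_1+2\alpha_3+\alpha_5$&$\widetilde A_3$\\
II&$A_5$&$\alpha_1+2\alpha_3+\alpha_5$&$3\alpha_2+3\alpha_4$&$\widetilde D_5$\\
III&$D_4$&$\alpha_2$&$\alpha_1+\alpha_3+\alpha_4$&$\widetilde A_1$\\
IV&$D_4$&$\alpha_1+\alpha_3+\alpha_4$&$3\alpha_2$&$\widetilde A_5$\\
\bottomrule
\end{tabular}
\end{center}
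The supports $I_0$ of $\lambda$ and $I_1$ of $\mu$ are the two parts of
the bipartite diagram, one coordinate of $\lambda$ equals $1$, and
\begin{equation}
\label{eq:Rel}
C\lambda=\mu,\qquad C\mu=3\lambda.
\end{equation}
On $\mathbb R^{I_0}$, the matrix $C^2$ is symmetric, nonnegative and
irreducible, and has the positive eigenvector $\lambda$. The
Perron-Frobenius theorem therefore gives
\begin{equation}
\label{eq:PF}
|Cu|^2\leq3|u|^2\quad\text{for }u\in\mathbb R^{I_0},
\quad\text{with equality if and only if }u\in\mathbb R\lambda.
\end{equation}

For $\tau$ in $\mathbb N^{I_0}$ or in $\mathbb N^{I_1}$, we set
$\theta^{(\tau)}=\prod_i\theta_i^{(\tau_i)}$ and
$\tilde e^\tau=\prod_i\tilde e_i^{\tau_i}$; in both products the factors
commute. Let
$$\eta_p=\theta^{(p\lambda)}\,\theta^{(p\mu)}\,\theta^{(2p\lambda)}\,
\theta^{(p\mu)}\,\theta^{(p\lambda)},\qquad
\widetilde E_p=\tilde e^{p\lambda}\,\tilde e^{p\mu}\,\tilde e^{p\lambda},
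\qquad b_{r,s}=\widetilde E_{r+s}\widetilde E_s1.$$
The weight of $b_{r,s}$ is $(r+2s)(2\lambda+\mu)$. (Section~5.1 of
\cite{Baumann12} prints $\widetilde E_{r+s}\widetilde E_r1$; the weights
used throughout that paper show that this is a misprint.)

\begin{theorem}[\cite{Baumann12}, Theorem~5.2]
\label{th:Main}
The following holds in each of the cases I--IV.
\begin{enumerate}
\item[(i)]
For all natural numbers $r'$, $s'$, $r''$, $s''$,
$$b_{r',s'}\leq_\str b_{r'',s''}\ \Longleftrightarrow\
b_{r',s'}\leq_\pol b_{r'',s''}\ \Longleftrightarrow\
\bigl(r'+2s'=r''+2s''\text{ and }r'\leq r''\bigr).$$
\item[(ii)]
For all $p\in\mathbb N$, one has $\eta_p=\sum_{r+s=p}G(b_{2r,s})$.
\item[(iii)]
For all $r,s\in\mathbb N$, one has
$\langle S(b_{2r,s})^*,\eta_{r+s}\rangle=\binom{2r}r$.
\end{enumerate}
\end{theorem}

\subsection{Background on quivers and preprojective algebras}
\label{ss:Back}
We work over $\mathbb C$. Subspaces of graded spaces are graded, and the
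dimension of a graded space means its dimension-vector. For an $I$-graded
space $V$, we define $CV$ by $(CV)_j=\bigoplus_{i\sim j}V_i$; its dimension
is $C\dim V$.

Let $\Omega$ be the quiver obtained by orienting all edges from $I_1$ to
$I_0$. A representation of $\Omega$ consists of an $I_0$-graded space $V$,
an $I_1$-graded space $W$, and a family $x$ of maps $x_{ij}:W_j\to V_i$
for $i\sim j$. Such a family can be read as a map $W\to CV$ or as a map
$CW\to V$, and we use both readings. For $X\subseteq W$ and
$Y\subseteq V$, the notation $x(X)\subseteq Y$ means that
$x_{ij}(X_j)\subseteq Y_i$ for all $i\sim j$. The families $x$ form a vector
space $\mathbf E$, acted on by the group $\mathbf G$ of graded
automorphisms of $V\oplus W$.

A module over the preprojective algebra $\Lambda$ is given by $x$ and by a
family $y$ of maps $y_{ji}:V_i\to W_j$, such that the compositions
$$V\xrightarrow yCW\xrightarrow xV\qquad\text{and}\qquad
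W\xrightarrow xCV\xrightarrow yW$$
vanish. We say that this module lies over $x$. The simple modules are
denoted by $S_i$, and transposing all maps defines a duality
$M\mapsto M^*$.

A flag of type $\Theta=\theta^{(\tau_1)}\cdots\theta^{(\tau_n)}$ is a
decreasing filtration of $V\oplus W$ whose successive quotients have
dimensions $\tau_1,\ldots,\tau_n$. (Lusztig refines each step vertex by
vertex. This changes nothing, since no edge joins two vertices in the
support of $\tau_k$.) A flag of type $\eta_p$ thus has the form
$$V\oplus W\supseteq Z\oplus W\supseteq Z\oplus X\supseteq Y\oplus X
\supseteq Y\supseteq0,$$
where $X\subseteq W$ have dimensions $p\mu$, $2p\mu$ and
$Y\subseteq Z\subseteq V$ have dimensions $p\lambda$, $3p\lambda$,
$4p\lambda$. We denote it by $(X,Y,Z)$. The conditions for it to be stable
under $x$ and under $y$ are respectively
\begin{align}
x(W)\subseteq Z\quad&\text{and}\quad x(X)\subseteq Y,\label{eq:xStable}\\
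y(Z)\subseteq X\quad&\text{and}\quad y(Y)=0.\label{eq:yStable}
\end{align}

We use the following standard facts, valid for any Dynkin quiver. The word
`general' always refers to a suitable dense open subset.
\begin{enumerate}
\item[(A)]
The $\mathbf G$-orbits $\mathscr O_b\subseteq\mathbf E$ are indexed by the
elements $b$ of weight $\dim(V\oplus W)$. Let
$\widetilde{\mathcal F}$ be the variety of pairs $(x,\phi)$, where $\phi$
is an $x$-stable flag of type $\Theta$, and let
$\pi:\widetilde{\mathcal F}\to\mathbf E$ be the projection. The
coefficient of $G(b)$ in $\Theta$ is the number of shifted copies of
$\IC(\overline{\mathscr O_b})$ in $\pi_!\mathbb Q$
(\cite{Lusztig90}, and \cite{Lusztig91}, Section~10).
\item[(B)]
The modules that lie over $\mathscr O_b$ form a dense open subset of the
irreducible component $\Lambda_b$ of the module variety that Kashiwara and
Saito attach to $b$ (\cite{BaumannKamnitzer12}, Section~7.3). If $M$ is
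general in $\Lambda_b$, then $S_i$ has multiplicity $\varphi_i(b)$ in the
head of $M$, the kernel of $M\twoheadrightarrow S_i^{\varphi_i(b)}$ is
general in the component indexed by $\tilde f_i^{\varphi_i(b)}b$, and $M^*$
is general in $\Lambda_{\sigma(b)}$ (\cite{KashiwaraSaito97}, Section~5).
\item[(C)]
If $M$ is general in $\Lambda_b$, then $\langle S(b)^*,\Theta\rangle$ is
the Euler characteristic of the variety of flags of submodules of type
$\Theta$ in $M$ (\cite{Lusztig00}, Section~2).
\item[(D)]
If $M$ is general in $\Lambda_b$, then $\Pol(b)$ is the convex hull
$\Pol(M)$ of the dimensions of the submodules of $M$ (\cite{BKT14},
Section~1).
\end{enumerate}

\section{General modules}
\label{se:Mod}

\subsection{A projective module}
Let $P$ be the projective $\Lambda$-module whose head has dimension
$\lambda$, graded by the length of paths. Both diagrams have Coxeter
number $6$. It is known that $\Lambda$ is then selfinjective, that its
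socle is its component of top degree $4$, and that its matrix Hilbert
series agrees with $(1-Ct+t^2)^{-1}$ up to that degree (\cite{BBK02},
Section~4; \cite{MOV06}, Theorem~2.3). So $P$ is injective, and
\eqref{eq:Rel} shows that $P_0,\ldots,P_4$ have dimensions
$$\lambda,\quad\mu,\quad2\lambda,\quad\mu,\quad\lambda.$$
Since $P$ is generated by $P_0$ and has socle $P_4$, its radical and socle
filtrations are
\begin{equation}
\label{eq:Loewy}
\rad^kP=P_{\geq k}=\soc^{5-k}P.
\end{equation}
As a representation of $\Omega$, it is the direct sum of
$$R_0=P_0,\qquad R_1=P_1\oplus P_2,\qquad R_2=P_3\oplus P_4.$$

\begin{lemma}
\label{le:R}
The representation $R_0$ is projective, $R_2$ is injective, and the orbit
of $R_1^n$ is open for each $n$. A representation with $\dim V=n\lambda$
is isomorphic to $R_2^n$ if and only if $x:W\to CV$ is bijective.
\end{lemma}
\begin{proof}
The representation $R_0$ is supported on sinks, hence projective.

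The map $x:P_3\to CP_4$ is injective because $\soc P=P_4$, so it is
bijective by \eqref{eq:Rel}. A representation for which $x:W\to CV$ is
bijective is determined by $V$. It is injective, because a morphism into
it amounts to a linear map between the $I_0$-graded parts.

By the definition of $\Lambda$, the map $y:CP_0\to P_1$ is bijective and
$P_0\to CP_1\to P_2\to0$ is exact; counting dimensions, we see that
$P_0\to CP_1$ is injective. Hence $R_1^n$ satisfies the following open
condition: $x:CW\to V$ is surjective, and the inclusion $K\to CW$ of its
kernel is bijective when read as a map $CK\to W$. A representation that
satisfies this condition is determined up to isomorphism by $\dim K$.
\end{proof}

\subsection{A Euclidean quiver}
\label{ss:Euclid}
Let us find the modules that lie over $R_0^r\oplus R_2^r$. Here
$V=T\oplus U$ with $\dim T=\dim U=r\lambda$, the space $W$ is $CU$, and
$x:W\to CV$ is the inclusion. One of the two relations of $\Lambda$ says
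that $y$ vanishes on $U$. The other says that $y$ maps $T$ into the kernel
of $x:C^2U\to U$. In degree $i$, the latter map adds up the copies of
$U_i$, so its kernel is $\bigoplus_{i'\in I_0}U_{i'}^{d_{ii'}}$,
functorially in $U$, where $(d_{ii'})=C^2-1$.

Let $\Gamma$ be the quiver whose vertex set consists of two copies of
$I_0$, with $d_{ii'}$ arrows from $i$ in the first copy to $i'$ in the
second. We have just seen that $y$ is the same thing as a representation
$N$ of $\Gamma$ on $(T,U)$. We denote the resulting $\Lambda$-module by
$Q(N)$. This construction commutes with direct sums, and two subspaces
$T'\subseteq T$ and $U'\subseteq U$ form a subrepresentation of $N$ if and
only if $y(T')\subseteq CU'$, where $CU'$ is viewed as a subspace of $W$.

The quiver $\Gamma$ is Euclidean, of the type shown in the table. Its
minimal imaginary root is $\delta=(\lambda,\lambda)$, because
$(C^2-1)\lambda=2\lambda$. We recall two facts about such quivers
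(\cite{Ringel84}, Section~3.6; \cite{Schofield92}, Theorem~3.8). A general
representation of dimension $n\delta$ is the direct sum of $n$ general
representations of dimension $\delta$, which are pairwise nonisomorphic
simple objects in the abelian category of regular representations. A
subrepresentation of dimension $k\delta$ of a regular representation is
regular. Consequently,
\begin{equation}
\label{eq:Binom}
\text{a general $N$ of dimension $n\delta$ has exactly $\tbinom nk$
subrepresentations of dimension $k\delta$.}
\end{equation}

\begin{lemma}
\label{le:Q}
If $N$ is general of dimension $r\delta$, then the radical and socle
filtrations of $Q(N)$ both coincide with
$Q(N)\supseteq W\oplus U\supseteq U\supseteq0$.
\end{lemma}
\begin{proof}
The conclusion holds as soon as $y:CT\to W$ is bijective. This is an open
condition on $N$, so we only need one example.

Fix spaces $T$, $W$, $U$ of dimensions $r\lambda$, $r\mu$, $r\lambda$. The
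pairs formed by a surjection $x:CW\to U$ and a map $y:T\to\ker x$ make up a
vector bundle over an irreducible variety. On it, the condition that
$x:W\to CU$ be bijective defines a nonempty open subset. So does the
condition that $y:CT\to W$ be bijective, because for any such $y$, the
cokernel of $T\to CW$ has dimension $2r\lambda$ and can be mapped onto $U$.
These two open subsets meet.
\end{proof}

\subsection{The components $\Lambda_{b_{r,s}}$}
\begin{proposition}
\label{pr:General}
The orbit $\mathscr O_{b_{r,s}}$ is that of
$R_0^{r+s}\oplus R_1^s\oplus R_2^{r+s}$. A general module in
$\Lambda_{b_{r,s}}$ is isomorphic to $Q(N)\oplus P^s$, with $N$ general of
dimension $r\delta$; its head and its socle have dimension $(r+s)\lambda$.
Moreover $\sigma(b_{r,s})=b_{r,s}$.
\end{proposition}
\begin{proof}
Let $b$ index the orbit of $R_0^{r+s}\oplus R_1^s\oplus R_2^{r+s}$. As $P$
is projective, the existence of an embedding of $P^s$ into a module $M$ is
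an open condition on $M$. The modules $Q(N)\oplus P^s$ satisfy it and lie
over $\mathscr O_b$, so a general $M$ in $\Lambda_b$ satisfies it too. As
$P$ is injective, $M\cong Q\oplus P^s$ for some module $Q$. By the
Krull-Schmidt theorem, $Q$ lies over $R_0^r\oplus R_2^r$, hence is of the
form $Q(N)$. The map $(g,N)\mapsto g\cdot(Q(N)\oplus P^s)$, where
$g\in\mathbf G$, therefore dominates $\Lambda_b$, and we may take $N$
general.

By \eqref{eq:Loewy} and Lemma~\ref{le:Q}, the radical layers of $M$ have
dimensions
$$(r+s)\lambda,\quad(r+s)\mu,\quad(r+2s)\lambda,\quad s\mu,\quad s\lambda.$$
They are supported alternately on $I_0$ and on $I_1$. Removing them in turn
and applying (B), we get
$b=\tilde e^{(r+s)\lambda}\tilde e^{(r+s)\mu}\tilde e^{(r+2s)\lambda}
\tilde e^{s\mu}\tilde e^{s\lambda}1=b_{r,s}$. The socle layers of $M$,
starting from the socle, have the same dimensions, so the same argument
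applied to $M^*$ gives $\sigma(b)=b_{r,s}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Main}~(i)}
Set $b'=b_{r',s'}$ and $b''=b_{r'',s''}$. Each of the two order relations
implies that $\wt(b')=\wt(b'')$ and that $\varphi_i(b')\leq\varphi_i(b'')$
for all $i$. For $\leq_\str$ this is part of the definition. For $\leq_\pol$
it follows from (B) and (D), which show that $\wt(b)-k\alpha_i$ belongs to
$\Pol(b)$ exactly when $0\leq k\leq\varphi_i(b)$. We obtain
$r'+2s'=r''+2s''$ and $r'+s'\leq r''+s''$, whence $r'\leq r''$.
To prove the converse, we may assume that $r'+2s'=r''+2s''$ and $r'<r''$.

\medskip
\emph{The string order.}
Let $b=b_{r,s}$ and $\tau\in\mathbb N^{I_1}$. Since $\varphi_j(b)=0$ for
$j\in I_1$, a general module $M'=V\oplus W'$ in $\Lambda_{\tilde e^\tau b}$
has a submodule $M=V\oplus W$ that is general in $\Lambda_b$. The socle and
the head of $M$ are supported on $I_0$, and $\dim CV=2\dim W$, so the
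complex
$$0\to W\xrightarrow xCV\xrightarrow yW\to0$$
is exact. The map $x:W'\to CV$ takes its values in $\ker y$, and therefore
$W'=W\oplus\ker x$. Thus $M'$ is the direct sum of $M$ and of a semisimple
module of dimension $\tau$. Applying (B) to $M'$ and to its dual, we find
$$\bigl(\varphi_i(\tilde e^\tau b)\bigr)_{i\in I}=(r+s)\lambda+\tau
\qquad\text{and}\qquad
\sigma(\tilde e^\tau b)=\tilde e^\tau\sigma(b)=\tilde e^\tau b.$$
In a pair $(\tilde e^\tau b',\tilde e^\tau b'')$, the two members hence have
the same $\varphi_i$ for $i\in I_1$, while the first has a strictly smaller
$\varphi_i$ for $i\in I_0$. No move at a vertex of $I_0$ is allowed, and the
other moves lead to pairs of the same form. This proves $b'\leq_\str b''$.

\medskip
\emph{The polytope order.}
If $K$ is a submodule of $M$, then $\Pol(M)\subseteq\Pol(K)+\Pol(M/K)$, with
equality when $K$ is a direct summand. Setting $\Pi=\Pol(b_{1,0})$, we
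deduce from Proposition~\ref{pr:General} and Section~\ref{ss:Euclid} that
$$\Pol(b_{r,s})=r\,\Pi+s\,\Pol(P).$$
It thus suffices to prove that $\Pol(P)\subseteq2\Pi$.

Each subspace $L\subseteq P_2$ of dimension $\lambda$ defines a submodule
$K_L=L\oplus P_{\geq3}$ of $P$. Let $Q$ be general in $\Lambda_{b_{1,0}}$;
its radical and socle layers have dimensions $\lambda,\mu,\lambda$. The
kernel of its projective cover $P\to Q$ therefore lies between $\rad^3P$ and
$\rad^2P$, and the image of its injective hull $Q\to P$ lies between
$\soc^2P$ and $\soc^3P$. By \eqref{eq:Loewy}, both are of the form $K_L$.
Hence each of the conditions
$$\Pol(P/K_L)\subseteq\Pi,\qquad\Pol(K_L)\subseteq\Pi$$
holds for some $L$. They are open, because the existence of a submodule of
a given dimension is a closed condition. As $L$ runs over a product of
Grassmannians, some $L$ satisfies both, and $\Pol(P)\subseteq2\Pi$ follows.

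\subsection{Proof of Theorem~\ref{th:Main}~(iii)}
By (C), we must count the flags of submodules
$M=M^0\supseteq\cdots\supseteq M^5=0$ of type $\eta_{r+s}$ in
$M=Q(N)\oplus P^s$, where $N$ is general of dimension $2r\delta$. The
successive quotients of such a flag are semisimple, so
$\rad^kM\subseteq M^k\subseteq\soc^{5-k}M$. With \eqref{eq:Loewy}, this gives
$$(P_{\geq k})^s\subseteq M^k\subseteq Q(N)\oplus(P_{\geq k})^s.$$
Intersecting with $Q(N)$ is therefore a bijection onto the set of flags of
submodules $(X,Y,Z)$ of type $\eta_r$ in $Q(N)$.

We now read \eqref{eq:xStable} and \eqref{eq:yStable} in $Q(N)$. The
condition $x(W)\subseteq Z$ means that $Z=T'\oplus U$, with $T'\subseteq T$
of dimension $r\lambda$. The condition $y(Y)=0$ means that $Y\subseteq U$,
by Lemma~\ref{le:Q}. The condition $x(X)\subseteq Y$ then means that
$X\subseteq CY$, that is, $X=CY$, since both have dimension $r\mu$. The last
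condition $y(Z)\subseteq X$ now says that $(T',Y)$ is a subrepresentation of
$N$, of dimension $r\delta$. By \eqref{eq:Binom}, there are $\binom{2r}r$
solutions.

\section{Pairs of flags}
\label{se:Flags}
We fix $p$ and set $m=p\lambda$, so that $Cm=p\mu$ and $C^2m=3m$. Let $V$
and $W$ have dimensions $4m$ and $2Cm$, and let $\mathcal F$ be the variety
of flags of type $\eta_p$. For $\phi\in\mathcal F$, let
$\mathbf E_\phi\subseteq\mathbf E$ be the linear subspace defined by
\eqref{eq:xStable}. The variety $\widetilde{\mathcal F}$ of (A) is the vector
bundle over $\mathcal F$ with fibers $\mathbf E_\phi$; let $d$ be its
dimension. We study
$$\Sigma=\widetilde{\mathcal F}\times_{\mathbf E}\widetilde{\mathcal F}
=\{(x,\phi,\phi')\mid x\in\mathbf E_\phi\cap\mathbf E_{\phi'}\}.$$
Above each of the finitely many $\mathbf G$-orbits
$\omega\subseteq\mathcal F\times\mathcal F$ lies a piece $\Sigma_\omega$ of
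$\Sigma$. It is a vector bundle over $\omega$, hence is irreducible.

\subsection{The dimension estimate}
Given two flags $\phi=(X,Y,Z)$ and $\phi'=(X',Y',Z')$, we can choose
decompositions
$$V=\bigoplus_{1\leq k,l\leq3}V_{kl},\qquad
W=\bigoplus_{1\leq k,l\leq2}W_{kl}$$
in which $X$ and $Y$ are given by the first row, $Z$ is given by the first
two rows, and $X'$, $Y'$, $Z'$ are given likewise by the columns. The orbit
$\omega$ of $(\phi,\phi')$ is classified by the dimensions $v_{kl}$ and
$w_{kl}$ of the summands. Rows and columns add up to $m,2m,m$ for $V$ and to
$Cm,Cm$ for $W$, so we may write
\begin{equation}
\label{eq:Matrices}
(v_{kl})=\begin{pmatrix}m-a&a-g&g\\a-h&2m-u&c-g\\h&c-h&m-c\end{pmatrix},
\qquad
(w_{kl})=\begin{pmatrix}Cm-t&t\\t&Cm-t\end{pmatrix},
\end{equation}
where $a,c,g,h\in\mathbb N^{I_0}$, $t\in\mathbb N^{I_1}$ and $u=a+c-g-h$.
Note that $u=v_{12}+v_{32}$ belongs to $\mathbb N^{I_0}$.

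For $r+s=p$, we denote by $\omega_r$ the orbit given by
\begin{equation}
\label{eq:Top}
(v_{kl})=\begin{pmatrix}s\lambda&r\lambda&0\\r\lambda&2s\lambda&r\lambda\\
0&r\lambda&s\lambda\end{pmatrix},\qquad
(w_{kl})=\begin{pmatrix}s\mu&r\mu\\r\mu&s\mu\end{pmatrix}.
\end{equation}

\begin{proposition}
\label{pr:Dim}
We have $\dim\Sigma_\omega\leq d$, with equality if and only if $\omega$ is
one of $\omega_0,\ldots,\omega_p$.
\end{proposition}
\begin{proof}
The difference $\Delta=d-\dim\Sigma_\omega$ equals
$$\bigl(\dim\mathbf E_\phi-\dim(\mathbf E_\phi\cap\mathbf E_{\phi'})\bigr)
-\bigl(\dim\omega-\dim\mathcal F\bigr).$$

A point $x$ belongs to $\mathbf E_\phi\cap\mathbf E_{\phi'}$ if and only if
it maps $W_{11}$, $W_{12}$, $W_{21}$, $W_{22}$ into $Y\cap Y'$, $Y\cap Z'$,
$Z\cap Y'$, $Z\cap Z'$, respectively. These four spaces have dimensions
$m-a$, $m-g$, $m-h$, $3m-c$. Hence
\begin{align*}
\dim(\mathbf E_\phi\cap\mathbf E_{\phi'})
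&=(Cm-t)\cdot C(4m-a-c)+t\cdot C(2m-g-h)\\
&=12|m|^2-3m\cdot(a+c)-2t\cdot Cm+t\cdot Cu,
\end{align*}
and the case $\phi'=\phi$ gives $\dim\mathbf E_\phi=12|m|^2$.

The number $\dim\omega-\dim\mathcal F$ is the dimension of the orbit of
$\phi'$ under the stabilizer of $\phi$. The tangent space to this orbit is the
sum of the spaces of graded maps $\Hom(V_{kl},V_{k'l'})$ and
$\Hom(W_{kl},W_{k'l'})$ with $k'\leq k$ and $l'>l$. Letting $(k,l)$ run down
the columns of \eqref{eq:Matrices}, we get
\begin{align*}
\dim\omega-\dim\mathcal F
={}&(m-a)\cdot a+(a-h)\cdot(2m+h)+h\cdot3m\\
&+(a-g)\cdot g+(2m-u)\cdot c+(c-h)\cdot m\\
&+(Cm-t)\cdot t+t\cdot Cm\\
={}&3m\cdot(a+c)-a\cdot(a-g-h)-u\cdot c-|g|^2-|h|^2+2t\cdot Cm-|t|^2.
\end{align*}

The terms that involve $m$ cancel in $\Delta$. Since $a-g-h=u-c$, there remains
$$\Delta=|t|^2-t\cdot Cu+u\cdot(a+c)-a\cdot c+|g|^2+|h|^2.$$
We substitute $4a\cdot c=|a+c|^2-|a-c|^2$ and $a+c=u+g+h$, and obtain
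\begin{equation}
\label{eq:Squares}
4\Delta=|2t-Cu|^2+\bigl(3|u|^2-|Cu|^2\bigr)+|a-c|^2
+2u\cdot(g+h)+|g+h|^2+2|g-h|^2.
\end{equation}
By \eqref{eq:PF}, and because $u$, $g$, $h$ have nonnegative coordinates, all
six terms are nonnegative. They all vanish if and only if $g=h=0$,
$a=c=r\lambda$ for some real $r$, and $t=r\mu$. As one coordinate of $\lambda$
is $1$, the number $r$ is then an integer between $0$ and $p$, and
\eqref{eq:Matrices} becomes \eqref{eq:Top}.
\end{proof}

\subsection{The case of equality}
\begin{proposition}
\label{pr:Equal}
Let $r+s=p$. If $(x,\phi,\phi')$ is general in $\Sigma_{\omega_r}$, then
$x\in\mathscr O_{b_{2r,s}}$.
\end{proposition}
\begin{proof}
We fix $(\phi,\phi')\in\omega_r$ and take $x$ general in
$\mathbf E_\phi\cap\mathbf E_{\phi'}$. Since $V_{13}=V_{31}=0$, we have a
chain of subrepresentations
$$(Y+Y')\oplus(X+X')\ \subseteq\ (Z\cap Z')\oplus W\ \subseteq\ V\oplus W.$$
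We identify its three subquotients by means of Lemma~\ref{le:R}.

The map $x:X+X'\to C(Y+Y')$ is block triangular. Its diagonal blocks
$W_{kl}\to CV_{kl}$, for $kl=11,12,21$, are unconstrained, and they are square
by \eqref{eq:Top}. This map is thus bijective, and the bottom subquotient is
$R_2^{2r+s}$. The middle one is an unconstrained representation on
$V_{22}\oplus W_{22}$, of dimension $s(2\lambda+\mu)$, so it is $R_1^s$. The top
one has dimension $(2r+s)\lambda$, so it is $R_0^{2r+s}$.

As $R_2$ is injective and $R_0$ is projective, the chain splits. We conclude by
Proposition~\ref{pr:General}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Main}~(ii)}
Let $x\in\mathscr O_b$ and $F=\pi^{-1}(x)$. The part of $\Sigma$ that lies above
$\mathscr O_b$ is $\mathbf G\times_{\Aut(x)}(F\times F)$. When $F$ is not empty,
Proposition~\ref{pr:Dim} thus gives
$$\dim\mathscr O_b+2\dim F\leq d.$$
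In other words, the proper map $\pi$ is semismall. Let $n_b$ be the number of
irreducible components of $F$ of dimension $(d-\dim\mathscr O_b)/2$. The group
$\Aut(x)$ is open in a vector space, hence connected, so it fixes each of these
components. This has two consequences. First, the local systems in the
Decomposition Theorem for semismall maps (\cite{BorhoMacPherson83}, Section~1)
are trivial, so that
$$\pi_!\mathbb Q[d]\cong\bigoplus_b\IC(\overline{\mathscr O_b})^{\oplus n_b}.$$
Second, $\Sigma$ has exactly $n_b^2$ irreducible components of dimension $d$
whose general point lies above $\mathscr O_b$.

By Propositions~\ref{pr:Dim} and~\ref{pr:Equal}, the components of dimension $d$
are the closures of the $\Sigma_{\omega_r}$, and the general point of
$\Sigma_{\omega_r}$ lies above $\mathscr O_{b_{2r,p-r}}$. The elements
$b_{2r,p-r}$ are distinct, since $\varphi_i(b_{2r,p-r})=(p+r)\lambda_i$. So
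$n_b=1$ for these $p+1$ elements and $n_b=0$ for all others. In view of (A), this
completes the proof of Theorem~\ref{th:Main}.

\begin{remark}
No shift occurs in the decomposition of $\pi_!\mathbb Q[d]$, so assertion (ii)
also holds in the quantized enveloping algebra. The same method applies to
$\xi_p=\theta^{(p\lambda)}\theta^{(p\mu)}\theta^{(p\lambda)}$. A flag is now a
subspace $Z$ of dimension $m$ in a space $V$ of dimension $2m$, and it is
$x$-stable if $x(W)\subseteq Z$. With $a=\dim Z/(Z\cap Z')$, one finds
$$\Delta=3m\cdot a-a\cdot(2m-a)=m\cdot a+|a|^2,$$
which is positive unless $Z=Z'$. In that case, a general $x$ is isomorphic to
$R_0^p\oplus R_2^p$. Hence $\xi_p=G(b_{p,0})$, and $G(b_{0,1})=\eta_1-\xi_2$.

The quantum Frobenius morphism $Fr_\ell$ divides all the exponents of a monomial
by $\ell$ if this is possible and kills the monomial otherwise, while its
splitting $Fr'_\ell$ multiplies them by $\ell$. We thus recover the
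counterexamples
$$Fr_2(G(b_{0,1}))=-G(b_{1,0}),\qquad
Fr'_\ell(G(b_{0,1}))=\sum_{r=0}^{\ell-1}G(b_{2r,\ell-r})$$
of \cite{Baumann12}, Section~6.3.
\end{remark}

\end{document}
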